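\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}

\subjclass[2020]{46E15, 47L10 (primary); 03E05, 46B26, 54D80 (secondary).}

\begin{document}

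\title[A short construction of $C(K)$-spaces with few operators]{A short construction of $C(K)$-spaces with few operators relative to posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Acuaviva's theorem on $C(K)$-spaces with few operators relative to a partially ordered set, and hence of the theorem of Koszmider and Laustsen which it extends. Our almost disjoint families consist of branches of the binary tree and unions of two branches. They are selected by a Bernstein-type recursion in which no operators appear.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Banach space has \emph{few operators} if each of its operators is a scalar multiple of the identity plus an error that is small in a suitable sense. Among separable spaces, Gowers and Maurey \cite{GM} found an example with strictly singular errors, and Argyros and Haydon \cite{AH} one with compact errors. For a non-separable space it is natural to ask that the errors have separable range. Shelah \cite{Sh} achieved this using $\Diamond$, and Shelah and Stepr\=ans \cite{SS} did so in $\mathsf{ZFC}$.

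Examples of the last kind exist even among spaces of continuous functions. A family $\cA$ of infinite subsets of $\N$ is \emph{almost disjoint} if any two of its members have finite intersection. It determines a locally compact space $K_\cA$ (Definition~\ref{def:K}), and the study of $C_0(K_\cA)$ goes back to Johnson and Lindenstrauss \cite{JL}. Under the Continuum Hypothesis, Koszmider \cite{Ko} found an uncountable $\cA$ for which $C_0(K_\cA)$ has few operators, with errors that factor through $c_0$. Koszmider and Laustsen \cite{KL} obtained such a family in $\mathsf{ZFC}$.

Acuaviva \cite[Theorem 1.1]{Ac} extended their result to systems of spaces, and applied the extension to closed operator ideals and automatic continuity. Our purpose is to give a simpler proof of his theorem, which reads as follows.

\begin{theorem}\label{th:main}
Let $\cP$ be a partially ordered set that is order isomorphic to a subset of $(\wp(\cc),\subseteq)$. There are almost disjoint families $\cA_t$ $(t\in\cP)$ on $\N$, each of cardinality $\cc$, and isometric algebra homomorphisms $\iota_{s,t}\colon C_0(K_{\cA_s})\to C_0(K_{\cA_t})$ $(s\leq t)$ with the following properties.
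\begin{enumerate}[label=(\arabic*), ref=(\arabic*)]
\item\label{it:functor} Each $\iota_{s,s}$ is the identity, and $\iota_{s,t}\iota_{r,s}=\iota_{r,t}$ whenever $r\leq s\leq t$.
\item\label{it:few} For all $s,t\in\cP$ and every operator $T\colon C_0(K_{\cA_s})\to C_0(K_{\cA_t})$:
\begin{itemize}[label=--]
\item when $s\leq t$, there is a scalar $\lambda$ such that $T-\lambda\iota_{s,t}$ factors through $c_0$;
\item when $s\not\leq t$, the operator $T$ itself factors through $c_0$.
\end{itemize}
\end{enumerate}
\end{theorem}

The case of a one-point poset is the theorem of Koszmider and Laustsen. Even for that case, the only earlier $\mathsf{ZFC}$ proof we know is the one in \cite{KL}, which \cite{Ac} adapts. Its core is a dichotomy for infinite matrices \cite[Lemma 35]{KL}. This requires an analysis of compact submatrices, in terms of four relations between sets and matrices (admission, acceptance, rejection and undermining), together with a Borel complexity computation and an extraction principle of van Engelen, Kunen and Miller \cite{EKM}. The members of the family are then chosen as subsets of unions of two given sets, each tailored to a matrix that has to be destroyed.

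We dispense with the analysis of submatrices altogether, and the descriptive set theory shrinks to one Cantor scheme. The idea is the following. Identify $\N$ with the binary tree, and let $B_x$ be the branch given by a point $x$ of the Cantor set. Up to a countable error, an operator is given by a matrix $M$; put $g_x=M1_{B_x}$. We treat a pair of branches $B_x,B_y$ in one of two ways.
\begin{itemize}
\item \emph{Keep $B_x$ and leave out $B_y$.} Then $g_x$ must tend to zero along $B_y$.
\item \emph{Keep $B_x\cup B_y$ as a single member.} Then $g_x+g_y$ must have the same limit along $B_x$ as along $B_y$.
\end{itemize}
If each is done on a rich enough set of pairs, then \emph{both} conclusions hold for \emph{all} distinct $x,y$ outside a countable set, however those two branches were treated. The first says that $M$ acts diagonally on the branches, and the second then says that the diagonal is constant.

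Several ingredients are borrowed. Gluing pairs in a Borel almost disjoint family, and using the perfect set property to keep a recursion of length $\cc$ going, is Mr\'owka's method \cite{Mr}, which also underlies \cite{KL}. Keeping a point while excluding its partner is a classical way of destroying maps between sets of reals \cite{Ku,Si}; see \cite{Ma} for an early transfinite construction of a $C(K)$-space with rigidity properties. The passage from operators to matrices, and the use of a dichotomy for sets of pairs, come from \cite{KL}. The final step, which brings in the poset, is that of \cite{Ac}, where the extension from posets of size at most $\cc$ to subsets of $\wp(\cc)$ is credited to Marciszewski. Our contribution is the observation that the two operations above, applied to whole branches, already control every operator.

\section{Organisation and notation}

The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and operators are bounded and linear. We write $\N=\{0,1,2,\dots\}$, $\cc$ for the cardinality of the continuum, $\wp(\cc)$ for its power set, and $1_A$ for the indicator function of $A$. Finite sets count as countable. For $f\in\ell_\infty$ and an infinite set $A\subseteq\N$, the formula $\lim_A f=\lambda$ means that $\{n\in A:|f(n)-\lambda|\geq\varepsilon\}$ is finite for each $\varepsilon>0$. If $\lambda=0$, we say that $f$ \emph{vanishes along} $A$. The Cantor set is $\Delta=\{0,1\}^{\N}$, and $x|n$ is the word formed by the first $n$ digits of $x\in\Delta$.

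Subsection~\ref{sub:spaces} contains the known facts about $C_0(K_\cA)$ that we need, with proofs. Subsection~\ref{sub:tests} produces the rich sets of pairs mentioned above. In Section~\ref{sec:proof} we define the families and prove Theorem~\ref{th:main}. None of the works cited is needed to check the argument.

\section{Preliminary results}

\subsection{\texorpdfstring{$C_0(K_\cA)$}{C0(KA)}-spaces and their operators}\label{sub:spaces}

Throughout this subsection, $\cA$ is an almost disjoint family on $\N$.

\begin{definition}\label{def:K}
The space $K_\cA$ is obtained by adding to $\N$ a new point $p_A$ for each $A\in\cA$. The points of $\N$ are isolated, and the basic neighbourhoods of $p_A$ are the sets $\{p_A\}\cup(A\setminus F)$ with $F$ finite.
\end{definition}

By the Stone--Weierstrass theorem, the indicators of the compact open sets $\{n\}$ and $\{p_A\}\cup A$ span a dense subspace of $C_0(K_\cA)$. Restriction to the dense set $\N$ is therefore an isometric algebra isomorphism of $C_0(K_\cA)$ onto
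\begin{equation*}
X_\cA=\overline{\spn}\bigl(\{1_{\{n\}}:n\in\N\}\cup\{1_A:A\in\cA\}\bigr)\subseteq\ell_\infty,
\end{equation*}
and we work with $X_\cA$ from now on. We call the functions $1_{\{n\}}$ and $1_A$ its \emph{generators}. Restriction to the closed discrete set $\{p_A:A\in\cA\}$ becomes the operator
\begin{equation*}
Q\colon X_\cA\to c_0(\cA),\qquad Qf=(\lim\nolimits_A f)_{A\in\cA}.
\end{equation*}
Its kernel is $c_0$, because compact subsets of $\N$ are finite.

The first lemma is a form of \cite[Lemmas 21 and 22]{KL}.

\begin{lemma}\label{lmm:factor}
Let $Y$ be a Banach space and $S\colon Y\to X_\cA$ an operator. Suppose that there is a countable $\cD\subseteq\cA$ such that every function in the range of $S$ vanishes along every member of $\cA\setminus\cD$. Then $S$ factors through $c_0$.
\end{lemma}

\begin{proof}
By hypothesis, $QS$ takes values in the subspace $c_0(\cD)$ of $c_0(\cA)$. Enumerate $\cD$ and subtract from each member its predecessors. This gives pairwise disjoint sets $A'\subseteq A$ $(A\in\cD)$ with $A\setminus A'$ finite. The isometry
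\begin{equation*}
J\colon c_0(\cD)\to X_\cA,\qquad Ja=\sum_{A\in\cD}a_A1_{A'},
\end{equation*}
satisfies $QJa=a$, so $S-JQS$ takes values in $\ker Q=c_0$. Hence $S=JQS+(S-JQS)$ factors through $c_0(\cD)\oplus c_0\cong c_0$.
\end{proof}

The second is a form of \cite[Lemma 19]{KL}.

\begin{lemma}\label{lmm:matrix}
For every operator $T\colon X_\cA\to\ell_\infty$ there is an operator $M\colon\ell_\infty\to\ell_\infty$ of the form
\begin{equation*}
(Mf)(k)=\sum_{n\in\N}m_{k,n}f(n),\qquad\text{where}\quad\sum_{n\in\N}|m_{k,n}|\leq\norm{T}\quad(k\in\N),
\end{equation*}
such that $M=T$ on $c_0$ and $M1_A=T1_A$ for all but countably many $A\in\cA$.
\end{lemma}

\begin{proof}
Let $(m_{k,n})_{n\in\N}\in\ell_1=c_0^*$ represent the functional $f\mapsto(Tf)(k)$ on $c_0$. This defines $M$, and the bounded functional $\varphi_k(f)=(Tf-Mf)(k)$ on $X_\cA$ is zero on $c_0$. Distinct sets $A_1,\dots,A_r\in\cA$ become pairwise disjoint sets $A_1',\dots,A_r'$ after the removal of finitely many points. Thus, for suitable unimodular scalars $\theta_i$,
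\begin{equation*}
\sum_{i=1}^r|\varphi_k(1_{A_i})|=\varphi_k\Bigl(\sum_{i=1}^r\theta_i1_{A_i'}\Bigr)\leq\norm{\varphi_k}.
\end{equation*}
So $\{A\in\cA:\varphi_k(1_A)\neq0\}$ is countable for each $k$. Outside the union of these sets, $M1_A=T1_A$.
\end{proof}

\subsection{Test sets of pairs}\label{sub:tests}

By a \emph{pair} we mean a point $(x,y)\in\Delta^2$ with $x\neq y$. Pairs $(x,y)$ and $(x',y')$ are \emph{disjoint} if $\{x,y\}\cap\{x',y'\}=\emptyset$, and a \emph{matching} is a set of mutually disjoint pairs.

\begin{definition}
A sequence of continuous functions $h_n\colon\Delta^2\to\K$ is \emph{essentially convergent} if there is a countable $C\subseteq\Delta$ such that $(h_n(x,y))_{n\in\N}$ converges in $\K$ for all distinct $x,y\in\Delta\setminus C$.

A set $E$ of pairs is a \emph{test set} if every sequence of continuous functions $\Delta^2\to\K$ that converges at all but countably many pairs in $E$ is essentially convergent.
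\end{definition}

The next lemma is a special case of the dichotomy for Borel subsets of the square which \cite{KL} derives from \cite{EKM}. This case has a quick direct proof.

\begin{lemma}\label{lmm:perfect}
If a sequence of continuous functions $h_n\colon\Delta^2\to\K$ is not essentially convergent, then it diverges at every pair of some matching of cardinality $\cc$.
\end{lemma}

\begin{proof}
Let $U$ be maximal among the matchings consisting of pairs at which $(h_n)$ diverges. Then $U$ is uncountable, since otherwise the coordinates of its pairs would form a set $C$ witnessing essential convergence. After passing to an uncountable subset of $U$, we have a single $\varepsilon>0$ such that $U$ lies in each of the open sets
\begin{equation*}
G_j=\bigcup_{m,n\geq j}\{(x,y)\in\Delta^2: x\neq y,\ |h_m(x,y)-h_n(x,y)|>\varepsilon\}\qquad(j\in\N).
\end{equation*}
As $\Delta^2$ is second countable, only countably many points of $U$ have a countable neighbourhood in $U$. Discarding them, we may assume that $U$ has no isolated points.

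Starting with $V_\emptyset=\Delta^2$, we choose clopen sets $V_\sigma$ that meet $U$, indexed by the finite binary words. Suppose that $V_\sigma$ has been chosen and that $\sigma$ has length $j$. It contains two distinct, hence disjoint, pairs from $U$. Let $V_{\sigma0},V_{\sigma1}\subseteq V_\sigma\cap G_j$ be clopen neighbourhoods of these two pairs, so small that every pair in $V_{\sigma0}$ is disjoint from every pair in $V_{\sigma1}$.

By compactness, we can pick a point of $\bigcap_jV_{z|j}$ for each $z\in\Delta$. These points are mutually disjoint pairs. They lie in every $G_j$, so $(h_n)$ diverges at each of them.
\end{proof}

Test sets can now be built in the same way as Bernstein sets.

\begin{lemma}\label{lmm:tests}
There is a matching which is the disjoint union of three test sets $E_1$, $E_2$ and $E_3$, each of cardinality $\cc$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of sequences of continuous functions $\Delta^2\to\K$ that are not essentially convergent. It is non-empty and has cardinality at most $\cc$, so we can list $\mathcal H\times\{1,2,3\}$ as $(H_\xi,i_\xi)_{\xi<\cc}$ with every element occurring $\cc$ times.

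Recursively choose a pair $e_\xi$ at which $H_\xi$ diverges and which is disjoint from $e_\eta$ for all $\eta<\xi$. This is possible because fewer than $\cc$ points of $\Delta$ have been used before stage $\xi$, and each of them rules out at most one pair of the matching that Lemma~\ref{lmm:perfect} provides for $H_\xi$. Put $E_i=\{e_\xi:i_\xi=i\}$. Every sequence in $\mathcal H$ diverges at $\cc$ pairs of $E_i$, so $E_i$ is a test set of cardinality $\cc$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix a bijection between the finite binary words and $\N$, and use it to regard words as natural numbers. The \emph{branches}
\begin{equation*}
B_x=\{x|n:n\in\N\}\qquad(x\in\Delta)
\end{equation*}
are then infinite subsets of $\N$ with pairwise finite intersections. With $E_1,E_2,E_3$ as in Lemma~\ref{lmm:tests}, set
\begin{equation*}
\cB=\{B_x:(x,y)\in E_1\}\cup\{B_x\cup B_y:(x,y)\in E_2\},\qquad
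\cC=\{B_x:(x,y)\in E_3\}.
\end{equation*}
No branch is used twice, so $\cB$ and $\cC$ are disjoint families of cardinality $\cc$ whose union is almost disjoint. The family $\cB$ will control the operators, and $\cC$ is a supply of further sets with which to encode $\cP$.

Write $X=X_{\cB\cup\cC}$. Every $f\in X$ has the following properties, since they hold for the generators and are preserved by linear combinations and by uniform limits of sequences:
\begin{enumerate}[label=(P\arabic*), ref=(P\arabic*)]
\item\label{P1} $f$ vanishes along $B_y$ whenever $(x,y)\in E_1$;
\item\label{P2} $\lim_{B_x}f$ and $\lim_{B_y}f$ exist and are equal whenever $(x,y)\in E_2$;
\item\label{P3} $f$ vanishes along all but countably many branches.
\end{enumerate}

\begin{proposition}\label{prop:scalar}
Let $\cB\subseteq\cA\subseteq\cB\cup\cC$ and let $T\colon X_\cA\to X$ be an operator. There are $\lambda\in\K$ and a countable set $C\subseteq\Delta$ such that
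\begin{equation}\label{eq:goal}
\lim\nolimits_{B_y}(Tf-\lambda f)=0\qquad(f\in X_\cA,\ y\in\Delta\setminus C).
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be given by Lemma~\ref{lmm:matrix}. For $A\in\cA$, let $u_A$ be the sum of the indicators of the one or two branches that make up $A$. As $u_A-1_A$ is finitely supported, the functions $u_A$ and $1_{\{n\}}$ span a dense subspace of $X_\cA$, and
\begin{equation}\label{eq:agree}
Mu_A=Tu_A\in X\qquad\text{for all but countably many }A\in\cA.
\end{equation}

For every $x\in\Delta$, put $g_x=M1_{B_x}\in\ell_\infty$. For fixed $k$, the series $g_x(k)=\sum_n m_{k,n}1_{B_x}(n)$ converges uniformly in $x$ and has locally constant terms, so $x\mapsto g_x(k)$ is continuous. Since $y\mapsto y|n$ is locally constant, $(x,y)\mapsto g_x(y|n)$ is continuous on $\Delta^2$ for each $n$. Both sequences displayed below therefore consist of continuous functions of $(x,y)$.

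\begin{enumerate}[label=(\arabic*), leftmargin=*, itemsep=4pt]
\item \emph{The off-diagonal limits are zero.} By \eqref{eq:agree}, we have $g_x\in X$ for all but countably many $(x,y)\in E_1$. At these pairs the sequence
\begin{equation*}
g_x(y|0),\ 0,\ g_x(y|1),\ 0,\ \dots
\end{equation*}
converges, by \ref{P1}. As $E_1$ is a test set, there is a countable $C_1\subseteq\Delta$ such that
\begin{equation}\label{eq:off}
\lim\nolimits_{B_y}g_x=0\qquad\text{for all distinct }x,y\in\Delta\setminus C_1.
\end{equation}

\item \emph{The diagonal limits exist and coincide.} By \eqref{eq:agree}, we have $g_x+g_y\in X$ for all but countably many $(x,y)\in E_2$. At these pairs the sequence
\begin{equation*}
(g_x+g_y)(x|0),\ (g_x+g_y)(y|0),\ (g_x+g_y)(x|1),\ (g_x+g_y)(y|1),\ \dots
\end{equation*}
converges, by \ref{P2}. As $E_2$ is a test set, the sequence converges for all distinct $x,y$ outside some countable set $C_2\supseteq C_1$. For such $x$ and $y$, \eqref{eq:off} shows that $g_y(x|n)\to0$ and $g_x(y|n)\to0$. Hence $\lim_{B_x}g_x$ and $\lim_{B_y}g_y$ exist and are equal. In other words, there is one scalar $\lambda$ with $\lim_{B_x}g_x=\lambda$ for all $x\notin C_2$. Combining this with \eqref{eq:off}, we obtain
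\begin{equation}\label{eq:all}
\lim\nolimits_{B_y}(M1_{B_x}-\lambda1_{B_x})=0\qquad\text{for all }x,y\in\Delta\setminus C_2,
\end{equation}
whether or not $x=y$.

\item \emph{From $M$ back to $T$.} All but countably many $A\in\cA$ satisfy $Tu_A=Mu_A$ and are made up of branches $B_x$ with $x\notin C_2$. For these $A$, \eqref{eq:all} shows that $Tu_A-\lambda u_A$ vanishes along $B_y$ for every $y\notin C_2$. If $f$ is one of the countably many remaining functions $u_A$ or $1_{\{n\}}$, then $Tf-\lambda f\in X$ vanishes along all but countably many branches, by \ref{P3}. Add the indices of all these exceptional branches to $C_2$ to obtain a countable set $C$. Then \eqref{eq:goal} holds for every $u_A$ and every $1_{\{n\}}$, and hence for every $f$ in their closed linear span $X_\cA$.\qedhere
\end{enumerate}
\end{proof}

It remains to bring in the poset, which we do as in \cite{Ac}.

\begin{proof}[Proof of Theorem \ref{th:main}]
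Choose sets $\kappa_t\subseteq\cc$ $(t\in\cP)$ such that $s\leq t$ if and only if $\kappa_s\subseteq\kappa_t$. Split $\cC$ into pairwise disjoint uncountable families $\cC_\alpha$ $(\alpha<\cc)$, and put
\begin{equation*}
\cA_t=\cB\cup\bigcup_{\alpha\in\kappa_t}\cC_\alpha\qquad(t\in\cP).
\end{equation*}
Each $\cA_t$ is almost disjoint and has cardinality $\cc$. For $s\leq t$ we have $\cA_s\subseteq\cA_t$, and we let $\iota_{s,t}$ be the inclusion $X_{\cA_s}\subseteq X_{\cA_t}$ of subalgebras of $\ell_\infty$. These maps are isometric algebra homomorphisms satisfying \ref{it:functor}.

To prove \ref{it:few}, let $T\colon X_{\cA_s}\to X_{\cA_t}\subseteq X$ be an operator, and take $\lambda$ and $C$ from Proposition~\ref{prop:scalar}. Let $\cD$ consist of those members of $\cB\cup\cC$ that contain a branch $B_y$ with $y\in C$. Then $\cD$ is countable, and
\begin{equation}\label{eq:members}
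\lim\nolimits_A(Tf-\lambda f)=0\qquad\bigl(f\in X_{\cA_s},\ A\in(\cB\cup\cC)\setminus\cD\bigr).
\end{equation}
\begin{enumerate}[label=(\alph*), leftmargin=*, itemsep=4pt]
\item If $s\leq t$, then $T-\lambda\iota_{s,t}$ maps into $X_{\cA_t}$, and it factors through $c_0$ by \eqref{eq:members} and Lemma~\ref{lmm:factor}.
\item If $s\not\leq t$, then $\cA_s\setminus\cA_t$ contains some $\cC_\alpha$, so we can choose $A\in\cA_s\setminus(\cA_t\cup\cD)$. Every generator of $X_{\cA_t}$ vanishes along $A$, and therefore so does $T1_A$. Taking $f=1_A$ in \eqref{eq:members} gives $\lambda=0$. Now \eqref{eq:members} and Lemma~\ref{lmm:factor} show that $T$ factors through $c_0$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
The proofs in \cite{KL,Ac} pass through a stronger statement about the matrix $M$ of an operator: for some $\lambda$, the restriction of $M-\lambda I$ to $A\times A$ is compact for all but countably many members $A$ of the family. For our families this statement is false. Indeed, the formula $(Tf)(\sigma)=f(\sigma0)+f(\sigma1)$ defines an operator on $\ell_\infty$ that preserves $c_0$ and fixes every $1_{B_x}$, so it acts on each $X_{\cA_t}$. Its matrix restricts to a shift on every branch, and no scalar perturbation of a shift is compact. The operator is nevertheless harmless, because $T-I$ maps $X_{\cA_t}$ into $c_0$. Allowing such operators to survive is what lets us work with whole branches.
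\end{rem}

\end{document}
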